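\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Lipschitz Stable Recovery of Invisible Edges\\ from Limited-Angle Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shearlets and X-rays detect an edge through the measurements that are aligned with it. If only a limited range of orientations is available, the remaining edges are called invisible, and the recovery of a general function is exponentially ill-posed. We show that this instability disappears for images $\chi_S$, where $S\subset\R^d$, $d\geq2$, has Lipschitz boundary. The X-rays in an arbitrarily small open set of directions determine $S$ with Lipschitz stability. In 2D, so do the fine-scale shearlet coefficients with shears in an arbitrarily small interval. The estimate is uniform over all sets with given Lipschitz constants, requires no further smoothness, and has optimal exponents. We also prove that a convex cone of frequencies may be missing from the data if and only if it contains no line. The main tool is a classification theorem: an entire Lipschitz graph which carries an invisible density is a hyperplane.
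\end{abstract}

\noindent{\bf Keywords.} Edge detection, Shearlets, Limited-angle tomography, Lipschitz stability, Invisible singularities, Wavefront set.

\section{Introduction}

The shape of an object is described by its edges, and many imaging methods are judged by how well they locate them. The standard model is a function $\chi_S$, whose edges form the set $\partial S$. Directional transforms, such as the shearlet transform and the X-ray transform, respond strongly to a point of $\partial S$ when their orientation matches that of the edge.

In many applications, for instance tomosynthesis and dental imaging, most orientations cannot be measured. A part of $\partial S$ is then matched by no measurement. This paper addresses the question of how accurately the data determine this \emph{invisible} part. We show that they determine it with the same exponents as complete data would.

\subsection{Related Work}

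The continuous shearlet transform resolves the wavefront set \cite{KL,Grohs}, and its decay rates classify the points of a piecewise smooth boundary \cite{GL}. Kutyniok and Petersen \cite{KP} obtained such a classification for compactly supported shearlets. They also made the estimates at regular points uniform over a class of sets, in order to justify detection outside the asymptotic regime. These uniform estimates concern the shear that corresponds to the normal of the edge. For the other shears the coefficients decay quickly at regular points, but only slowly at corners.

In limited-angle tomography, Quinto \cite{Quinto} showed that a singularity is visible in the data exactly when it is tangent to a measured line. The linear problem is exponentially ill-posed \cite{Davison,KRS}. It has therefore become a working principle that invisible edges cannot be reconstructed reliably from the data. Frikel \cite{Frikel} identified the corresponding invisible curvelet coefficients. Bubba et al.\ \cite{LtI} formulate the principle explicitly and infer the invisible shearlet coefficients by a neural network; see also \cite{WZ} for an analysis of data-driven methods.

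Lipschitz estimates for severely ill-posed problems are known when the unknown lies in a finite-dimensional space or manifold \cite{AV,AAS}. For X-ray data there are also results for piecewise constant functions on a known tiling \cite{Lebovici}. On infinite-dimensional classes of shapes, the inverse conductivity and scattering problems remain exponentially unstable \cite{DR}. Planar convex bodies are determined by four suitable X-rays \cite{GM}, but this depends on convexity. We are not aware of an earlier uniform H\"older or Lipschitz estimate for general shapes from limited-angle data.

\subsection{Our Contribution}

Let $U$ be any nonempty open set of directions, and let $X_\omega$ denote the X-ray transform in the direction $\omega$. Our main result, Theorem \ref{thm:main}, yields the \emph{uniform Lipschitz estimate}
\begin{equation}\label{eq:intro}
|S\triangle S'|+d_H(\partial S,\partial S')^{\frac{d+1}{2}}\leq C\Big(\int_U\|X_\omega\chi_S-X_\omega\chi_{S'}\|_2^2\,d\omega\Big)^{1/2}
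\end{equation}
for all Lipschitz sets $S,S'$ in the unit ball of $\R^d$. Here $d_H$ is the Hausdorff distance, and $C$ depends only on $U$ and the Lipschitz constants. The sets may be disconnected, may have a dense set of corners, and may be crossed many times by the measured lines. In 2D the right-hand side can be replaced by the energy of the \emph{shearlet coefficients with shears in any interval}, for any generator. We also treat piecewise constant images with unknown gray values.

There is no conflict with Quinto's theorem. A smooth invisible edge produces no singularity in the data, but an oscillating displacement of the edge has frequencies in every direction. The same effect causes the slow decay of misaligned shearlet coefficients at corners. The difficulty is to exclude cancellation between the pieces of a rough edge, with a constant that does not deteriorate with the number of scales.

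For this we \emph{classify the invisible blow-up limits} and show that they are flat. By duality, every wavelet on a Lipschitz graph can then be approximated by the restriction of a function with visible spectrum. This controls the displacement between $\partial S$ and $\partial S'$ at scales much larger than their distance. A second classification treats the scale of the distance itself.

Finally, we show that the result is \emph{optimal} in three respects. The exponents in \eqref{eq:intro} cannot be improved, the Lipschitz condition cannot be replaced by a bound on the perimeter, and among convex cones of missing frequencies our hypothesis is necessary.

Several ingredients are classical. The use of analytic wavefront sets in support theorems goes back to Boman and Quinto \cite{BQ}, and the use of moments along lines to Strichartz \cite{Strichartz}. Combining compactness arguments with Carleson estimates for flatness is a standard scheme in quantitative rectifiability \cite{DS}. Since we argue by compactness, the constant $C$ is not explicit. We do not propose a reconstruction algorithm.

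\subsection{Outline}

Section \ref{sec:data} introduces the image model and the data. In Section \ref{sec:class} we classify invisible edges. Section \ref{sec:stab} contains the stability theorem, and Section \ref{sec:opt} shows that it is optimal. The proofs of some technical lemmata are collected in Section \ref{sec:proofs}.

\section{Shearlets and Limited-Angle Data}\label{sec:data}

Throughout, $d\geq2$, $n=d-1$, $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$, and $\la x\ra=(1+|x|^2)^{1/2}$. Supports are understood in the sense of distributions.

\subsection{The Image Model}

In orthonormal coordinates $x=(z,x_d)\in\R^n\times\R$, a function $h:\R^n\to\R$ has the graph $G_h$, which is parametrized by $\gamma_h(z)=(z,h(z))$. If $h$ is $L$-Lipschitz, we call $\{x_d<h(z)\}$ a \emph{graph domain}.

\begin{definition}
For $L,r>0$, the class $\fS(L,r)$ consists of the nonempty open sets $S\subset B(0,1)$ with the following property. For every $q\in\partial S$, the set $S$ coincides in $B(q,r)$ with a graph domain, in coordinates which may depend on $S$ and $q$.
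\end{definition}

We use three standard facts about this class; compare \cite[Chapter 2]{HP}. First, there is $c_0=c_0(d,L,r)>0$ such that, if $A$ is a member of $\fS(L,r)$ or the complement of one, then
\begin{equation}\label{eq:density}
|A\cap B(x,s)|\geq c_0s^d\qquad\text{for }x\in\overline A,\ 0<s\leq2.
\end{equation}
Second, the class is compact with respect to the $L^1$ convergence of characteristic functions together with the Hausdorff convergence of boundaries. Third, a Lipschitz graph remains one under small rotations. Hence, after enlarging $L$, we may and do assume that all coordinate frames are taken from a fixed finite set.

\subsection{Limited Orientations}

For a set $\Sigma\subset\R^d$ of frequencies we write
\[
\|f\|_\Sigma^2=\int_\Sigma|\hat f(\xi)|^2\frac{d\xi}{|\xi|},\qquad \Sigma^R=\Sigma\cap\{|\xi|>R\}.
\]

\begin{definition}
A \emph{belt} is an open cone $\Gamma=-\Gamma\subset\R^d\setminus\{0\}$ which contains $v^\perp\setminus\{0\}$ for some unit vector $v$.
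\end{definition}

A belt can be arbitrarily thin. In 2D, every nonempty open symmetric cone is a belt.

The X-ray transform is $X_\omega f(y)=\int_\R f(y+t\omega)\,dt$, where $|\omega|=1$ and $y\in\omega^\perp$. For $d=2$, the shearlet transform with generator $\psi$ is
\[
\mathcal{SH}_\psi f(a,s,p)=\big\la f,\,a^{-3/4}\psi(M_{a,s}^{-1}(\cdot-p))\big\ra,\qquad
M_{a,s}=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&\sqrt a\end{pmatrix}.
\]
Both kinds of data control a belt of frequencies.

\begin{lemma}\label{lem:data}
Let $\mathcal D(f)$ be one of the following quantities.
\begin{enumerate}
\item[(i)] $\mathcal D(f)^2=\int_U\|X_\omega f\|_2^2\,d\omega$, where $U$ is a nonempty open subset of the unit sphere.
\item[(ii)] $\mathcal D(f)^2=\int_I\int_0^{a_0}\int_{\R^2}|\mathcal{SH}_\psi f(a,s,p)|^2\,dp\,a^{-2}da\,ds$, where $d=2$, $0\neq\psi\in L^2(\R^2)$, $a_0>0$, and $I$ is a nonempty open interval.
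\end{enumerate}
Then there are a belt $\Gamma$ and $R,C>0$ such that $\|f\|_{\Gamma^R}\leq C\mathcal D(f)$ for all real, compactly supported $f\in L^2(\R^d)$.
\end{lemma}

The proofs of the lemmata of this section are given in Subsection \ref{sec:proofs2}.

\subsection{Visible Test Functions}

Until the end of Section \ref{sec:stab} we fix a belt $\Gamma$ and a corresponding vector $v$. We decompose $x=y+tv$ with $y=y(x)\in v^\perp$ and $t=t(x)\in\R$, and likewise $\xi=\xi_y+\xi_tv$. These coordinates are unrelated to the graph coordinates $(z,x_d)$. We choose $K\geq1$ so large that the thinner belt
\[
\Lambda=\{\xi:\ K|\xi_t|<|\xi_y|\}
\]
satisfies $\overline\Lambda\setminus\{0\}\subset\Gamma$. Constants implicit in $\lesssim$ depend only on $d,L,r,K$, unless stated otherwise.

Let $\cV$ be the space of real Schwartz functions whose Fourier transform has compact support in $\Lambda$. A real tempered distribution $F$ is called \emph{invisible} if it annihilates $\cV$, that is, if $\hat F=0$ on $\Lambda$. The next two lemmata allow us to sample and to localize the data.

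\begin{lemma}\label{lem:sampling}
Let $\Psi\in\cV$, and for each $a\in2^\Z$ let $P_a\subset\R^d$ be an $a$-separated set. Then, for $f\in L^2(\R^d)$,
\[
\sum_{a\in2^\Z}\sum_{p\in P_a}a^{-n}\big|\la f,\Psi((\cdot-p)/a)\ra\big|^2\leq C_\Psi\|f\|_\Lambda^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:cutoff}
Let $\zeta\in C_c^\infty(\R^d)$, $R\geq0$, and $\eps>0$. There is $C$ such that, for all $q\in\R^d$ and all $f\in L^2(\R^d)$ supported in the closed unit ball,
\[
\|\zeta(\cdot-q)f\|_\Lambda+|\la f,\zeta(\cdot-q)\ra|\leq C\|f\|_{\Gamma^R}+\eps\|f\|_1 .
\]
\end{lemma}

\section{Classification of Invisible Edges}\label{sec:class}

An invisible distribution with compact support vanishes, since its Fourier transform is analytic. Blow-up limits do not have compact support, and they can be invisible. Examples are the surface measure on $v^\perp$ and the characteristic function of a slab parallel to $v^\perp$. We will see that, near Lipschitz graphs, only flat examples occur.

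\subsection{Supports of Invisible Distributions}

We recall two facts on the analytic wavefront set $WF_A$.

\begin{theorem}[{\cite[Lemma 8.4.17 and Theorem 8.5.6]{Hormander}}]\label{thm:horm}
Let $F$ be a tempered distribution. If $\hat F$ vanishes on an open cone, then $WF_A(F)$ contains no pair $(x,\xi)$ with $\xi$ in this cone. If $\Phi$ is real analytic near $q\in\supp F$, $\nabla\Phi(q)\neq0$, and $\Phi|_{\supp F}$ has a local minimum at $q$, then $(q,\pm\nabla\Phi(q))\in WF_A(F)$.
\end{theorem}

We call a closed set $Z\subset\R^d$ \emph{extendable} if, for all $p\in Z$ and $y_0\in v^\perp$, there is $q\in Z$ with
\[
y(q)=y_0\qquad\text{and}\qquad|t(q)-t(p)|\leq K|y_0-y(p)|.
\]
This property is preserved by translations, dilations, and local Hausdorff limits.

\begin{lemma}\label{lem:extend}
The support of an invisible distribution is extendable.
\end{lemma}

\begin{proof}
Let $Z$ be the support, $p\in Z$, $y_0\in v^\perp$, and $\delta>0$. The function
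\[
\Phi(x)=\big(\delta^2+(t(x)-t(p))^2\big)^{1/2}+K|y(x)-y_0|
\]
attains its minimum over $Z$ at some $q$. If $y(q)\neq y_0$, then $\Phi$ is analytic near $q$ and $\nabla\Phi(q)\in\Lambda$, which contradicts Theorem \ref{thm:horm}. Hence $y(q)=y_0$ and
\[
|t(q)-t(p)|\leq\Phi(q)\leq\Phi(p)=\delta+K|y_0-y(p)|.
\]
Now let $\delta\to0$.
\end{proof}

A line parallel to $v$ may cross a Lipschitz graph many times. The next lemma shows that this cannot happen on an extendable subset.

\begin{lemma}\label{lem:trans}
Let $Z\neq\emptyset$ be extendable and let $h$ be $L$-Lipschitz.
\begin{enumerate}
\item[(i)] If $Z\subset G_h$, then $Z=G_h=\{t=\tau(y)\}$ for a $K$-Lipschitz function $\tau$ on $v^\perp$.
\item[(ii)] There are $\eta_0,T>0$, independent of $Z$ and $h$, with the following property. If $0\in Z$ and $\dist(x,G_h)\leq1+\eta_0|x|$ on $Z$, then $Z\subset\{|t|\leq T+K|y|\}$.
\end{enumerate}
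\end{lemma}

\begin{proof}
(i) Suppose that two points of $Z$ have the same $y$-coordinate. Then $v$ is not parallel to the $x_d$-axis, and both points lie in an affine plane $\Pi$ parallel to these two directions. On $\Pi$ we regard $y$ as a real coordinate. The curve $G_h\cap\Pi$ is homeomorphic to $\R$, so we identify $Z\cap\Pi$ with a closed set $A\subset\R$. Since $\Pi$ is a union of lines parallel to $v$, extendability shows that $y|_A$ has no local extremum.

If $a<b$ are points of $A$ with $y(a)=y(b)$, then $A\cap(a,b)=\emptyset$. Indeed, otherwise the maximum or the minimum of $y$ on $A\cap[a,b]$ would be attained in $(a,b)$. Now take such a pair $a<b$. Extendability gives $a',b'\in A$, arbitrarily close to $a$ and $b$, with $y(a')=y(b')\neq y(a)$. Since $A\cap(a,b)=\emptyset$, we have $a'<a<b'$. This contradicts $A\cap(a',b')=\emptyset$.

Thus $y$ is injective on $Z$, and extendability gives $Z=\{t=\tau(y)\}$ with a $K$-Lipschitz $\tau$. By invariance of domain, $Z$ is open in $G_h$. It is also closed, so $Z=G_h$.

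(ii) By extendability it suffices to bound $|t|$ on $Z\cap\{y=0\}$. If no constants work, there are sets $Z_k$ which satisfy the hypotheses with $\eta_0=1/k$ and contain points $t_kv$ with $|t_k|\geq k$. Dilate the sets and the graphs by $1/|t_k|$ and pass to a convergent subsequence. The limit set is extendable, lies in a Lipschitz graph, and contains $0$ and one of $\pm v$. This contradicts (i).
\end{proof}

\begin{lemma}\label{lem:moments}
Let $F$ be invisible and supported in a set $\{|t|\leq T+K|y|\}$. Then each moment $m_j(y)=\int t^jF(y,t)\,dt$, $j\geq0$, is a polynomial on $v^\perp$.
\end{lemma}

\begin{proof}
Since $t^jF$ is invisible, we may assume $j=0$. Let $\zeta$ be smooth with bounded derivatives, equal to $1$ near $\supp F$, and supported in a set $\{|t|\leq T'+K|y|\}$. Then $m_0$ is the tempered distribution $u\mapsto\la F,\zeta u(y)\ra$. Take $\hat u\in C_c^\infty(v^\perp\setminus\{0\})$ and $\hat\lambda\in C_c^\infty(\R)$ with $\lambda(0)=1$. For small $\delta>0$, the function $u(y)\lambda(\delta t)$ has its spectrum in $\Lambda$, so $F$ annihilates it. As $\delta\to0$, we have $\zeta u(y)\lambda(\delta t)\to\zeta u(y)$ in the Schwartz space. Hence $\la m_0,u\ra=0$, which means that $\supp\hat m_0\subset\{0\}$.
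\end{proof}

\subsection{Single Edges and Pairs of Edges}

A \emph{density} is a real linear functional $g$ on the compactly supported Lipschitz functions on $\R^n$ such that, for some $C$ and $M$,
\[
|\la g,u\ra|\leq Cs^M\|u\|_{C^{1/4}}\qquad\text{whenever }\supp u\subset B(0,s),\ s\geq1.
\]
It defines a tempered distribution $g\delta_h$ on $\R^d$ by $\la g\delta_h,\Psi\ra=\la g,\Psi\circ\gamma_h\ra$.

\begin{proposition}\label{prop:single}
Let $h$ be $L$-Lipschitz and let $g\neq0$ be a density such that $g\delta_h$ is invisible. Then $G_h$ is a hyperplane $\{t=\tau(y)\}$ with $|\nabla\tau|\leq K$, and $g$ is a polynomial. More precisely, $g=|\det DY|\,m_0\circ Y$, where $Y=y\circ\gamma_h$ and $m_0$ is the zeroth moment of $g\delta_h$.
\end{proposition}

\begin{proof}
Since $g\delta_h\neq0$, Lemmata \ref{lem:extend} and \ref{lem:trans}(i) give $G_h=\{t=\tau(y)\}$ with a $K$-Lipschitz $\tau$. In particular, $Y$ is a bi-Lipschitz bijection. By Lemma \ref{lem:moments} there are polynomials $m_j$ with
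\[
\la g,(\tau^ju)\circ Y\ra=\int m_ju\,dy\qquad\text{for all }u\in C_c^\infty(v^\perp).
\]
By approximation in $C^{1/4}$, the identity for $j=0$ extends to compactly supported Lipschitz functions $u$. Hence $m_0\neq0$ and $m_j=\tau^jm_0$ for every $j$. So $\tau$ is a rational function, and all powers of its reduced denominator divide $m_0$. Therefore $\tau$ is a polynomial. Being Lipschitz, it is affine. The formula for $g$ follows by a change of variables.
\end{proof}

We next consider two nearby edges. Fix a frame $(z,x_d)$. For $\eta\geq0$, let $\mathcal K_\eta$ be the set of functions $F=\chi_{S'}-\chi_S$ with the following properties. The set $S=\{x_d<h(z)\}$ is a graph domain in this frame. The set $S'$ is a graph domain in any frame, or is $\emptyset$ or $\R^d$. Finally,
\begin{equation}\label{eq:K}
\dist(x,G_h)\leq1+\eta|x|\ \text{ on }\supp F,\qquad\int_{B(0,s)}|F|\geq c_0s^d\ \text{ for }0<s\leq\tfrac12 .
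\end{equation}
For small $\eta$, these conditions imply $|h(0)|\lesssim1$ and $|x_d-h(z)|\lesssim1+\eta|z|$ on $\supp F$. We call $\varphi_F(z)=\int F(z,x_d)\,dx_d$ the \emph{signed thickness} of $F$. The following proposition shows that the signed thickness of an invisible pair does not cancel on the scale $1/\eta$.

\begin{proposition}\label{prop:pair}
Let $0<\eta_k\to0$ and let $F_k\in\mathcal K_{\eta_k}$ be invisible. Then a subsequence of $\varphi_{F_k}(\cdot/\eta_k)$ converges weak-$*$ in $L^\infty_{\mathrm{loc}}$ to an affine function $g$ with $|g(0)|\gtrsim1$ and $|\nabla g|\lesssim1$.
\end{proposition}

\begin{proof}
By Lemmata \ref{lem:extend} and \ref{lem:trans}(ii), for large $k$ we have
\begin{equation}\label{eq:cone}
\supp F_k\subset\{|t|\leq T+K|y|\}.
\end{equation}
After passing to a subsequence, $F_k$ converges in $L^1_{\mathrm{loc}}$ to an invisible $F=\chi_{S'}-\chi_S\in\mathcal K_0$.

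\emph{Step 1: $F$ depends on one variable only.} Every line parallel to $v$ meets $\supp F$. Lemma \ref{lem:trans}(ii) applies with the origin at any point of $\supp F$, so each such intersection has diameter at most $T$. Let $\tau(y)$ be the largest value of $t$ on it. Then $|\tau(y)|\leq T+K|y|$, and the functions $M_j(y)=\int(t-\tau(y))^jF\,dt$ are bounded.

The moments $m_j$ of $F$ are polynomials. Since $F\neq0$, there is a smallest $j$ with $m_j\neq0$. For this $j$ we have, almost everywhere,
\[
M_j=m_j,\qquad M_{j+1}=m_{j+1}-(j+1)\tau m_j .
\]
Thus $m_j$ is a nonzero constant, and $\tau-A$ is essentially bounded for some polynomial $A$. By the growth of $\tau$, this polynomial is affine. Now all the functions $\int(t-A(y))^iF\,dt$, $i\geq0$, are bounded polynomials, hence constant. A compactly supported function is determined by its moments, so $F(y,t)=\Phi(t-A(y))$ for some compactly supported $\Phi$.

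\emph{Step 2: $F$ is a slab.} The support of $\nabla F$ is a union of parallel hyperplanes, one for each point of $\supp\Phi'$, and it is contained in $\partial S\cup\partial S'$. We claim that two graphs cannot cover three parallel hyperplanes $H_1,H_2,H_3$.

Consider one graph. If its axis is parallel to the $H_i$, it meets them in null sets. Otherwise, the projection onto $H_1$ along the axis is injective on the graph and acts on each $H_i$ as a translation. In both cases the graph covers an area of at most $(1+o(1))\omega_ns^n$ of $(H_1\cup H_2\cup H_3)\cap B(0,s)$ as $s\to\infty$, where $\omega_n$ is the volume of the unit ball of $\R^n$. The total area is $(3+o(1))\omega_ns^n$, which proves the claim.

So $\supp\Phi'$ has at most two points, and $\pm\Phi$ is the characteristic function of an interval. By \eqref{eq:K}, its length is $\gtrsim1$. Hence $m_0$ is a constant with $|m_0|\gtrsim1$.

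\emph{Step 3: the scale $1/\eta_k$.} By \eqref{eq:cone} and Lemma \ref{lem:moments}, the functions $m^k(y)=\int F_k\,dt$ are polynomials of at most linear growth. They are therefore affine. They converge to $m_0$ in $L^1_{\mathrm{loc}}$, so $m^k(0)\to m_0$.

Let $h_k$ be the function in \eqref{eq:K} that belongs to $F_k$. Put $\tilde F_k=\eta_k^{-1}F_k(\cdot/\eta_k)$ and $\tilde h_k=\eta_kh_k(\cdot/\eta_k)$. Then $|x_d-\tilde h_k(z)|\lesssim\eta_k\la z\ra$ on $\supp\tilde F_k$, and
\[
\int|\tilde F_k|\,dx_d\lesssim\la z\ra,\qquad\int\tilde F_k\,dx_d=\varphi_{F_k}(z/\eta_k),\qquad\int\tilde F_k\,dt=m^k(y/\eta_k).
\]
Along a subsequence, $\tilde h_k\to\tilde h$ locally uniformly with $\tilde h(0)=0$, and $\varphi_{F_k}(\cdot/\eta_k)\to g$ weak-$*$ with $|g(z)|\lesssim\la z\ra$. It follows that $\tilde F_k\to g\delta_{\tilde h}$ as tempered distributions, so $g\delta_{\tilde h}$ is invisible.

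By \eqref{eq:cone}, the affine functions $m^k(\cdot/\eta_k)$ converge weakly to the zeroth moment of $g\delta_{\tilde h}$. This moment is therefore affine and takes the value $m_0$ at $0$. In particular $g\neq0$. Proposition \ref{prop:single} shows that $g$ is affine and $|g(0)|\geq(1+K^2)^{-n/2}|m_0|$. The bound on $\nabla g$ follows from $|g(z)|\lesssim\la z\ra$.
\end{proof}

\section{Stable Detection of Edges}\label{sec:stab}

We fix an orthonormal basis of $L^2(\R^n)$ of real, compactly supported $C^1$ wavelets \cite{Daubechies}. We denote its finite set of mother wavelets by $\Theta$ and its scaling function by $b$, with $\int b=1$. For a dyadic cube $Q=z_Q+[0,\ell_Q)^n$ and a function $u$ we write
\[
u_Q=\ell_Q^{-n/2}u((\cdot-z_Q)/\ell_Q).
\]
We treat two ranges of scales in separate propositions and combine them in Theorem \ref{thm:main}.

\subsection{Coarse Scales}

Let $\cM$ be the closure of the real functions in $C_c^\infty(\R^n)$ with respect to the norm
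\[
\|u\|_\cM=\sup_z\la z\ra^{n+1/2}|u(z)|+\sup_{z\neq z'}\frac{|u(z)-u(z')|}{|z-z'|^{1/4}} .
\]
This space contains all rapidly decaying Lipschitz functions. We will use the following theorem on vaguelettes.

\begin{theorem}[{\cite[Chapter 8]{MC}}]\label{thm:vag}
For each dyadic cube $Q$, let $m^Q\in\cM$ satisfy $\|m^Q\|_\cM\leq1$ and $\int m^Q=0$. Then $\sum_Q|\la\varphi,(m^Q)_Q\ra|^2\leq C_n\|\varphi\|_2^2$ for all $\varphi\in L^2(\R^n)$.
\end{theorem}

Our approximations of wavelets will not have mean zero exactly. Their means will be controlled by the flatness of the edge. Let $N=n+5$, and let $\beta(h)$ be the distance of $h$ from the affine functions in $L^2(\la z\ra^{-N}dz)$. Let $\mathcal H$ be the set of $L$-Lipschitz functions with $h(0)=0$. It is compact with respect to locally uniform convergence, and $\beta$ is continuous on it. For any $L$-Lipschitz $h$ we set
\[
h^Q(z)=\ell_Q^{-1}\big(h(z_Q+\ell_Qz)-h(z_Q)\big)\in\mathcal H .
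\]
The next lemma is a version of a theorem of Dorronsoro \cite{Dorronsoro}. A proof is included in Subsection \ref{sec:proofs4}.

\begin{lemma}\label{lem:carleson}
If $h$ is $L$-Lipschitz, then $\sum_Q\beta(h^Q)^2|\la\varphi,b_Q\ra|^2\lesssim\|\varphi\|_2^2$ for all $\varphi\in L^2(\R^n)$.
\end{lemma}

We now show that finitely many visible functions approximate a given wavelet on every Lipschitz graph.

\begin{lemma}\label{lem:approx}
Let $\theta\in\Theta$ and $\eps>0$. There is a finite set $\cV_\eps\subset\cV$ such that, for every $h\in\mathcal H$, some $\Psi\in\cV_\eps$ satisfies
\begin{equation}\label{eq:approx}
\|\theta-\Psi\circ\gamma_h\|_\cM<\eps\qquad\text{and}\qquad\Big|\int\Psi\circ\gamma_h\,dz\Big|\leq\eps\beta(h).
\end{equation}
\end{lemma}

\begin{proof}
By compactness it suffices to find, for each $h_0\in\mathcal H$, one $\Psi$ that works in a neighborhood of $h_0$. For a fixed Schwartz function $\Psi$, the functions $\Psi\circ\gamma_h$ have uniform Lipschitz and decay bounds. Hence $h\mapsto\Psi\circ\gamma_h$ is continuous from $\mathcal H$ to $\cM$.

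Suppose first that $h_0$ is not affine. A continuous functional $g$ on $\cM$ is a density. If it annihilates $\{\Psi\circ\gamma_{h_0}:\Psi\in\cV\}$, then $g\delta_{h_0}$ is invisible, and $g=0$ by Proposition \ref{prop:single}. So this subspace is dense in $\cM$. Since $\int\theta=0$ and $\beta(h_0)>0$, some $\Psi\in\cV$ satisfies both inequalities in \eqref{eq:approx} strictly at $h_0$. By continuity they hold near $h_0$.

Now let $h_0(z)=k\cdot z$. A continuous functional on $\cM$ that annihilates all real $u$ with $\hat u\in C_c^\infty(\R^n\setminus\{0\})$ is a polynomial. It must be constant, because the functions $s^{-n-1/2}u_0(\cdot/s)$, $s\geq1$, are bounded in $\cM$ for each $u_0\in C_c^\infty$. So it annihilates $\theta$. By the Hahn--Banach theorem we can choose such a function $u$ with $\|\theta-u\|_\cM<\eps$.

For $\xi'\in\R^n\setminus\{0\}$, the plane spanned by $(\xi',0)$ and $(-k,1)$ meets $v^\perp\setminus\{0\}$. Since $\Lambda$ is an open symmetric cone, there is $\sigma\in\R$ with $(\xi'-\sigma k,\sigma)\in\Lambda$. By a partition of unity we can therefore write $u$ as a finite sum $\sum_ju_j$ and find open intervals $I_j$ such that $(\xi'-\sigma k,\sigma)\in\Lambda$ for $\xi'\in\supp\hat u_j$ and $\sigma\in I_j$. Choose $\hat\lambda_j\in C_c^\infty(I_j)$ with $\lambda_j(0)=1$ and $\lambda_j'(0)=0$, and put
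\[
\Psi(z,x_d)=\operatorname{Re}\sum_ju_j(z)\lambda_j(x_d-k\cdot z).
\]
Then $\Psi\in\cV$, $\Psi\circ\gamma_{h_0}=u$, and $\partial_d\Psi=0$ on $G_{h_0}$. In particular, the first inequality in \eqref{eq:approx} holds near $h_0$.

The compact set $\supp\hat\Psi$ misses the line $\R(-k,1)$, and hence all nearby lines through $0$. By the Fourier slice theorem, $\int\Psi\circ\gamma_A=0$ for all affine $A$ close to $h_0$. Let $A$ be the orthogonal projection of $h$ onto the affine functions in $L^2(\la z\ra^{-N}dz)$. For $h$ near $h_0$, the vanishing of $\partial_d\Psi$ on $G_{h_0}$ gives
\begin{align*}
\Big|\int\Psi\circ\gamma_h\Big|=\Big|\int(\Psi\circ\gamma_h-\Psi\circ\gamma_A)\Big|
&\leq C_\Psi\int|h-A|\big(|h-h_0|+|A-h_0|\big)\la z\ra^{-N}dz\\
&\leq2C_\Psi\,\beta(h)\,\|h-h_0\|_{L^2(\la z\ra^{-N}dz)} .
\end{align*}
This proves the second inequality near $h_0$.
\end{proof}

\begin{proposition}\label{prop:coarse}
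Let $h$ be $L$-Lipschitz and $0\leq w\in L^2(\R^n)$. Let $f$ have compact support, satisfy $|f|\leq1$, and vanish outside $\{|x_d-h(z)|\leq w(z)\}$. Put $\varphi=\int f\,dx_d$. For $\lambda>0$, let $\mathcal G_\lambda$ be the set of dyadic cubes $Q$ such that
\[
w(z)\leq\lambda(\ell_Q+|z-z_Q|)\qquad\text{for all }z\in\R^n.
\]
Then, for every $\eps\in(0,1)$,
\[
\sum_{\theta\in\Theta}\sum_{Q\in\mathcal G_\lambda}|\la\varphi,\theta_Q\ra|^2\lesssim C_\eps\|f\|_\Lambda^2+(\eps^2+C_\eps\lambda^2)\|w\|_2^2 ,
\]
where $C_\eps$ does not depend on $h,w,f,\lambda$.
\end{proposition}

\begin{proof}
Fix $\theta$. For each $Q$, let $\Psi^Q\in\cV_\eps$ be given by Lemma \ref{lem:approx} for the function $h^Q$. Then
\[
\theta=\Psi^Q\circ\gamma_{h^Q}+m^Q+\mu_Qb,\qquad\int m^Q=0,\quad\|m^Q\|_\cM\lesssim\eps,\quad|\mu_Q|\leq\eps\beta(h^Q).
\]
Put $\tilde\Psi_Q(x)=\ell_Q^{-n/2}\Psi^Q((x-\gamma_h(z_Q))/\ell_Q)$, so that $\tilde\Psi_Q\circ\gamma_h=(\Psi^Q\circ\gamma_{h^Q})_Q$. Since $|\varphi|\leq2w$, Theorem \ref{thm:vag} and Lemma \ref{lem:carleson} give
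\[
\sum_Q|\la\varphi,\theta_Q-\tilde\Psi_Q\circ\gamma_h\ra|^2\lesssim\eps^2\|w\|_2^2 .
\]
Since $\cV_\eps$ is finite, Lemma \ref{lem:sampling} gives $\sum_Q|\la f,\tilde\Psi_Q\ra|^2\leq C_\eps\|f\|_\Lambda^2$.

It remains to estimate $e_Q=\la f,\tilde\Psi_Q\ra-\la\varphi,\tilde\Psi_Q\circ\gamma_h\ra$. Write $W_Q(z)=\la(z-z_Q)/\ell_Q\ra^{-N}$. The mean value theorem in $x_d$ and the Cauchy--Schwarz inequality yield
\[
|e_Q|^2\leq C_\eps\Big(\ell_Q^{-n/2-1}\int w^2W_Q\,dz\Big)^2\lesssim C_\eps\,\ell_Q^{-2}\int w^4W_Q\,dz .
\]
Fix $z$ with $w(z)>0$, and index the cubes of side $\ell$ by $z_Q=\ell(\lfloor z/\ell\rfloor+k)$, $k\in\Z^n$. If $Q\in\mathcal G_\lambda$, then $\ell\gtrsim w(z)/(\lambda\la k\ra)$. Summing first over $\ell\in2^\Z$ gives
\[
\sum_{Q\in\mathcal G_\lambda}\ell_Q^{-2}W_Q(z)\lesssim\frac{\lambda^2}{w(z)^2}\sum_{k\in\Z^n}\la k\ra^{2-N}\lesssim\frac{\lambda^2}{w(z)^2}.
\]
Hence $\sum_{Q\in\mathcal G_\lambda}|e_Q|^2\lesssim C_\eps\lambda^2\|w\|_2^2$.
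\end{proof}

\subsection{The Critical Scale}

For $S,S'\in\fS(L,r)$ we now write
\[
f=\chi_{S'}-\chi_S,\qquad Z=\supp f,\qquad\rho(x)=\dist(x,\partial S).
\]
Let $\eta$ be a small power of two. We call $p\in Z$ a \emph{peak} if $\rho(p)>0$ and
\[
\rho(x)\leq\rho(p)+\eta|x-p|\qquad\text{for all }x\in Z .
\]
Its \emph{scale} $a_p$ is the power of two in $[\rho(p),2\rho(p))$.

Fix $\zeta\in C_c^\infty(B(0,r/3))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B(0,r/4)$. For $q\in\partial S$ we use the coordinates and the function $h$ which describe $S$ in $B(q,r)$, and we set
\[
f_q=\zeta(\cdot-q)f,\qquad\varphi_q=\int f_q\,dx_d,\qquad w_q(z)=\max\{|x_d-h(z)|:(z,x_d)\in\supp f_q\},
\]
with $\max\emptyset=0$. On $B(q,r/3)$ we have $\rho(x)=\dist(x,G_h)$, which is comparable to $|x_d-h(z)|$. Thus points $x,p\in B(q,r/3)$ with $z$-coordinates $z$ and $z_p$ satisfy
\begin{equation}\label{eq:compare}
|x-p|\lesssim|z-z_p|+\rho(x)+\rho(p).
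\end{equation}
If $\eta$ is small and $p\in B(q,r/10)$ is a peak, it follows that
\begin{equation}\label{eq:width}
w_q(z)\lesssim a_p+\eta|z-z_p|\qquad\text{for all }z\in\R^n .
\end{equation}

\begin{proposition}\label{prop:critical}
There is $c_1>0$ with the following property. Let $\kappa$ be a sufficiently small power of two, and let $\eta$ be sufficiently small depending on $\kappa$. Then there are $a_*>0$ and a finite set $\mathcal W\subset\cV$ such that the following holds for all $S,S'\in\fS(L,r)$, $q\in\partial S$, and all peaks $p\in B(q,r/10)$ with $a_p\leq a_*$. If $Q$ is the dyadic cube of side $\kappa a_p/\eta$ which contains $z_p$, then
\[
\text{\rm(a)}\quad|\la\varphi_q,b_Q\ra|\geq c_1a_p|Q|^{1/2}\qquad\text{or}\qquad\text{\rm(b)}\quad\max_{\Psi\in\mathcal W}\big|\la f,\Psi((\cdot-p)/a_p)\ra\big|\geq a_p^d .
\]
\end{proposition}

\begin{proof}
Since there are finitely many frames, we may fix one. For $F\in\mathcal K_\eta$ and $e\in[0,1]^n$ put
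\[
J(F,e)=\int\varphi_F\big(\kappa(z-e)/\eta\big)\,b(z)\,dz .
\]
Every limit $g$ in Proposition \ref{prop:pair} satisfies $\int g(\kappa(z-e))b(z)\,dz=g(0)+O(\kappa)$, with uniform constants. Hence there is $c_1>0$ such that, for small $\kappa$ and then for small $\eta$,
\begin{equation}\label{eq:J}
|J(F,e)|\geq2c_1\qquad\text{for all invisible }F\in\mathcal K_\eta\text{ and all }e\in[0,1]^n.
\end{equation}

Fix such $\kappa$ and $\eta$. Let $(\Psi_i)_{i\geq1}$ be dense in $\cV$ with respect to the Schwartz topology. Suppose that, for every $j$, the assertion fails for $a_*=1/j$ and $\mathcal W=\{j\Psi_1,\dots,j\Psi_j\}$. Let $f_j,q_j,p_j,a_j,Q_j$ be the corresponding counterexamples, and put $F_j=f_j(p_j+a_j\,\cdot)$.

On $B(p_j,\rho(p_j))$, the function $|f_j|$ is the characteristic function of $S_j'$ or of its complement. So \eqref{eq:density} gives the second condition in \eqref{eq:K} for $F_j$. The peak property gives the first one on balls that exhaust $\R^d$, since $a_j\to0$. Therefore a subsequence of $F_j$ converges boundedly and in $L^1_{\mathrm{loc}}$ to some $F\in\mathcal K_\eta$. The failure of (b) means that $|\la F_j,\Psi_i\ra|<1/j$ for $i\leq j$. Hence $F$ is invisible.

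We may assume that $(z_{p_j}-z_{Q_j})/\ell_{Q_j}\to e$. By \eqref{eq:width}, the rescaled integral defining $\la\varphi_{q_j},b_{Q_j}\ra$ extends over a fixed bounded set. On this set the rescaled cutoff equals $1$ for large $j$. Thus
\[
a_j^{-1}|Q_j|^{-1/2}\la\varphi_{q_j},b_{Q_j}\ra\to J(F,e).
\]
The failure of (a) gives $|J(F,e)|\leq c_1$, which contradicts \eqref{eq:J}.
\end{proof}

\subsection{The Stability Theorem}

\begin{theorem}\label{thm:main}
Let $d\geq2$, $L,r>0$, and $R\geq0$, and let $\Gamma\subset\R^d$ be a belt. There is a constant $C=C(d,L,r,\Gamma,R)$ such that, for all $S,S'\in\fS(L,r)$,
\begin{equation}\label{eq:main}
\Big(\int_{S\triangle S'}\dist(x,\partial S)\,dx\Big)^{1/2}+|S\triangle S'|+d_H(\partial S,\partial S')^{\frac{d+1}{2}}\leq C\,\|\chi_S-\chi_{S'}\|_{\Gamma^R}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $S\neq S'$. The parameters $\kappa,\eps,\eta,\delta_0$ below are chosen small in this order, independently of $S$ and $S'$.

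\emph{Step 1: reductions.} Let $\delta=\max_Z\rho$. Applying \eqref{eq:density} on the ball of radius $\delta/2$ about a maximizer gives
\begin{equation}\label{eq:delta}
\delta^d\lesssim\|f\|_1,\qquad\delta^{d+1}\lesssim\int\rho|f| .
\end{equation}
We have $\partial S'\setminus\partial S\subset Z$, and the roles of $S$ and $S'$ can be exchanged. So it suffices to bound the first two terms in \eqref{eq:main}.

If $\delta\geq\delta_0$, then $\|f\|_1\gtrsim\delta_0^d$. The functions $f$ with such a lower bound form a compact subset of $L^1$. Their Fourier transforms are analytic and nonzero, so $\|f\|_{\Gamma^R}$ is bounded below on this set. The left-hand side of \eqref{eq:main} is bounded, and the claim follows in this case. From now on, let $\delta<\delta_0$.

Cover $\partial S$ by a bounded number of balls $B(q,r/20)$ with $q\in\partial S$. Sums over $q$ refer to these centers. For small $\delta_0$, the balls $B(q,r/10)$ cover $Z$, and every peak has scale at most $a_*$.

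\emph{Step 2: selection of peaks.} Let $x\in Z$ with $\rho(x)>0$, and let $p$ maximize $\rho(p)-\eta|p-x|$ over $Z$. By the triangle inequality, $p$ is a peak. Moreover, $\rho(x)\leq\rho(p)$ and $x\in B(p,\rho(p)/\eta)$. The Vitali covering lemma therefore provides peaks $p_i$, with $\rho_i=\rho(p_i)$ and $r_i=\rho_i/\eta$, which have two properties:
\begin{itemize}
\item the balls $B(p_i,r_i)$ are disjoint;
\item every $x\in Z$ with $\rho(x)>0$ satisfies $|x-p_i|\leq5r_i$ and $\rho(x)\leq2\rho_i$ for some $i$.
\end{itemize}
Set
\[
E=\sum_i\rho_i^2r_i^n=\eta^2\sum_ir_i^{d+1}.
\]
This sum is finite, since the balls are disjoint and lie in a bounded set. The second property gives $w_q^2\lesssim\sum_i\rho_i^2\chi_{\{|z-z_{p_i}|\leq5r_i\}}$. Hence
\begin{equation}\label{eq:E}
\int\rho|f|+\|f\|_1^2\lesssim\sum_q\|w_q\|_2^2\lesssim E .
\end{equation}
Assign to each $p_i$ one center $q$ with $p_i\in B(q,r/10)$. Let $a_i$ be the scale of $p_i$, and let $Q_i$ be the cube from Proposition \ref{prop:critical}. We estimate the two alternatives separately.

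\emph{Step 3: peaks satisfying (b).} Peaks $p_i$ of the same scale $a$ are $a$-separated. For a peak satisfying (b),
\[
\rho_i^2r_i^n\leq\eta^{-n}a_i^{d+1}\leq\eta^{-n}\sum_{\Psi\in\mathcal W}a_i^{-n}\big|\la f,\Psi((\cdot-p_i)/a_i)\ra\big|^2 .
\]
By Lemma \ref{lem:sampling}, these peaks contribute at most $C_\eta\|f\|_\Lambda^2$ to $E$.

\emph{Step 4: peaks satisfying (a).} Consider those assigned to a fixed center $q$. By \eqref{eq:compare} and the disjointness of the balls, $|z_{p_i}-z_{p_j}|\gtrsim r_i+r_j$ for $i\neq j$, provided that $\eta$ is small. Since $\ell_{Q_i}\leq2\kappa r_i$, we can fix $\kappa$ so small that the functions $b_{Q_i}$ have disjoint supports. They are then orthonormal.

Each $b_{Q_i}$ lies in the closed span of those wavelets $\theta_Q$ with $\ell_Q>\ell_{Q_i}$ whose support meets $\supp b_{Q_i}$. For such $Q$ we have $|z_Q-z_{p_i}|\lesssim\ell_Q$ and $a_i\lesssim\eta\ell_Q$. By \eqref{eq:width}, all these cubes belong to $\mathcal G_\lambda$ for $w=w_q$ and some $\lambda\lesssim\eta$. Alternative (a), Bessel's inequality, and Proposition \ref{prop:coarse} now give
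\[
\sum_i\rho_i^2r_i^n\lesssim\sum_i|\la\varphi_q,b_{Q_i}\ra|^2\leq\sum_{\theta\in\Theta}\sum_{Q\in\mathcal G_\lambda}|\la\varphi_q,\theta_Q\ra|^2\lesssim C_\eps\|f_q\|_\Lambda^2+(\eps^2+C_\eps\eta^2)\|w_q\|_2^2 .
\]

\emph{Step 5: conclusion.} Steps 3 and 4 and \eqref{eq:E} show that
\[
E\lesssim(\eps^2+C_\eps\eta^2)E+C_\eps\sum_q\|f_q\|_\Lambda^2+C_\eta\|f\|_\Lambda^2 ,
\]
where the implicit constant does not depend on $\eps$ or $\eta$. We choose first $\eps$ and then $\eta$ so that the first term can be absorbed. Next we apply Lemma \ref{lem:cutoff} to $\zeta$ and to a cutoff which equals $1$ on the unit ball. For every $\eps'>0$ we obtain
\[
E\leq C_{\eps'}\|f\|_{\Gamma^R}^2+\eps'\|f\|_1^2 .
\]
By \eqref{eq:E}, the last term can be absorbed as well. Thus $E\leq C\|f\|_{\Gamma^R}^2$, and \eqref{eq:E} completes the proof.
\end{proof}

Lemma \ref{lem:data} translates the theorem into the language of X-rays and shearlets.

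\begin{corollary}\label{cor:data}
Let $\mathcal D$ be the limited-angle X-ray norm or the limited-shear shearlet norm from Lemma \ref{lem:data}. Then \eqref{eq:main} holds with $\mathcal D(\chi_S-\chi_{S'})$ on the right-hand side. In particular, if two sets in $\fS(L,r)$ fit the same measurements up to an error $\sigma$, then
\[
|S\triangle S'|\leq C\sigma\qquad\text{and}\qquad d_H(\partial S,\partial S')\leq C\sigma^{2/(d+1)}.
\]
\end{corollary}

The gray values of the image need not be known.

\begin{corollary}
Fix $m\geq1$. Let $\mathfrak F$ be the set of images $\sum_{i=1}^mc_i\chi_{S_i}$, where $r\leq|c_i|\leq1/r$ and the sets $S_i\in\fS(L,r)$ have connected boundaries at mutual distance at least $r$. For every belt $\Gamma$ and every $R\geq0$ there is $C$ such that
\[
\|u-u'\|_1\leq C\|u-u'\|_{\Gamma^R}\qquad\text{for all }u,u'\in\mathfrak F .
\]
\end{corollary}

\begin{proof}
Otherwise there are $u_k\neq u_k'$ with $\|u_k-u_k'\|_{\Gamma^R}=o(\sigma_k)$, where $\sigma_k=\|u_k-u_k'\|_1$. By compactness we may assume that all sets and coefficients converge. By analyticity, the two limit images coincide. The limit boundaries are the components of the jump set of this image, and a set in $\fS(L,r)$ is determined by its boundary. After relabeling, $S_{i,k}$ and $S'_{i,k}$ therefore have the same limit $S_i$.

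For large $k$, the number $c_{i,k}-c'_{i,k}$ is the difference of the constant values of $u_k-u_k'$ on two fixed small balls, one on each side of $\partial S_i$. By Lemma \ref{lem:cutoff}, it is $o(\sigma_k)$. Hence $g_k=\sum_ic_{i,k}(\chi_{S_{i,k}}-\chi_{S'_{i,k}})$ satisfies
\[
\|g_k\|_1=(1+o(1))\sigma_k,\qquad\|g_k\|_{\Gamma^R}=o(\sigma_k).
\]
For large $k$, the $i$-th summand equals $\zeta_ig_k$ for a fixed smooth cutoff $\zeta_i$. Theorem \ref{thm:main} for the belt $\Lambda$ and Lemma \ref{lem:cutoff} give $\|\zeta_ig_k\|_1\leq C\|\zeta_ig_k\|_\Lambda=o(\sigma_k)$. Summing over $i$ yields a contradiction.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $\Gamma\subset\R^d\setminus\{0\}$ is any open symmetric cone. We fix a smooth body with a flat face. We take $L\geq1$ and $r$ so small that $\fS(L,r)$ contains this body, its rotations, and their $C^1$-small perturbations. We use coordinates in which the face lies in $\{x_d=0\}$ and contains a neighborhood of $z=0$.

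\subsection{The Exponents}

Displace the face by $\delta\varphi(z/\delta)$, where $0\neq\varphi\in C_c^\infty$ is fixed and small in $C^1$. The difference of the two characteristic functions is a dilate of a fixed function. Its norm $\|\cdot\|_{\R^d}$ and the first and third terms in \eqref{eq:main} are all comparable to $\delta^{(d+1)/2}$. So the bounds for these two terms cannot be improved, even if all directions are measured.

Now assume $e_d\notin\overline\Gamma$, which can be arranged by a rotation whenever $\Gamma$ is not dense. Displace the face by $\delta\varphi(z)$, where $\varphi$ is smooth and supported inside the face. Let $f_\delta$ be the difference of the characteristic functions. Then $\|f_\delta\|_1=\delta\|\varphi\|_1$ and
\[
\hat f_\delta(\xi',\xi_d)=\delta\int_0^1\int\varphi(z)e^{-2\pi i(z\cdot\xi'+s\delta\varphi(z)\xi_d)}\,dz\,ds .
\]
On $\Gamma$ we have $|\xi_d|\leq C|\xi'|$. For small $\delta$, integration by parts therefore gives
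\begin{equation}\label{eq:decay}
|\hat f_\delta(\xi)|\leq C_{M,\varphi}\,\delta\,\la\xi\ra^{-M}\qquad\text{for }\xi\in\Gamma\text{ and all }M .
\end{equation}
By dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{\delta\to0}\delta^{-2}\|f_\delta\|_\Gamma^2=\int_{\R^n}|\hat\varphi(\xi')|^2k_\Gamma(\xi')\,d\xi',\qquad k_\Gamma(\xi')=\int_\R\chi_\Gamma(\xi',\xi_d)\frac{d\xi_d}{|\xi|}.
\end{equation}
The function $k_\Gamma$ is bounded and homogeneous of degree $0$. Hence $\|f_\delta\|_\Gamma\leq C_\varphi\|f_\delta\|_1$ for small $\delta$, and the Lipschitz bound for $|S\triangle S'|$ is optimal as well.

\subsection{The Missing Frequencies}

\begin{theorem}
Let $\mathcal C\subset\R^d$ be a closed convex cone with nonempty interior, and let $\Gamma=\R^d\setminus(\mathcal C\cup-\mathcal C)$. An estimate $|S\triangle S'|\leq C\|\chi_S-\chi_{S'}\|_\Gamma$ holds on $\fS(L,r)$ if and only if $\mathcal C$ contains no line.
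\end{theorem}

\begin{proof}
If $\mathcal C$ contains no line, there is $v$ with $v\cdot\xi>0$ on $\mathcal C\setminus\{0\}$. Then $\Gamma$ is a belt, and Theorem \ref{thm:main} applies.

Suppose that $\mathcal C$ contains a line $\R u$. Choose coordinates such that $e_d$ is an interior point of $\mathcal C$ and $u=(u',u_d)$ with $u'\neq0$. For $\xi_d\neq u_d$, the point $(u',\xi_d)=u+(\xi_d-u_d)e_d$ is interior to $\mathcal C$ or to $-\mathcal C$. Hence $k_\Gamma(\xi')\to0$ as $\xi'\to\pm u'$. Take $\varphi_\lambda(z)=\varphi(z)\cos(2\pi\lambda u'\cdot z)$ with a fixed $\varphi\neq0$. As $\lambda\to\infty$, the limit in \eqref{eq:limit} for $\varphi_\lambda$ tends to $0$, while $\|\varphi_\lambda\|_1$ stays bounded below. So no constant $C$ works.
\end{proof}

\subsection{The Regularity of the Edges}

\begin{proposition}
Assume that $\Gamma$ is not dense. There are no constants $C,\alpha>0$ such that $|S\triangle S'|\leq C\|\chi_S-\chi_{S'}\|_\Gamma^\alpha$ for all $S,S'\subset B(0,1)$ of perimeter at most $1$.
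\end{proposition}

\begin{proof}
Let $e_d\notin\overline\Gamma$ and $k\geq1$. Take $0\neq\varphi\in C_c^\infty(\R^n)$ with $0\leq\varphi\leq1$, supported near $0$, and let $f_\delta$ be the characteristic function of $\{0<x_d<\delta\varphi(z)\}$. If $T_j$ denotes translation by $2^j\delta e_d$, then
\[
\prod_{j=1}^k(\mathrm{Id}-T_j)f_\delta=\chi_S-\chi_{S'},
\]
where $S$ and $S'$ are disjoint unions of $2^{k-1}$ translates of this set. Their perimeters are at most $1$ if $\supp\varphi$ and $\delta$ are small. We have $|S\triangle S'|=2^k\delta\|\varphi\|_1$, while \eqref{eq:decay} gives $\|\chi_S-\chi_{S'}\|_\Gamma=O(\delta^{k+1})$. Thus $\alpha\leq1/(k+1)$ for every $k$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Lemmata from Section \ref{sec:data}}\label{sec:proofs2}

\subsubsection{Proof of Lemma \ref{lem:data}}

(i) By the Fourier slice theorem,
\[
\mathcal D(f)^2=\int_U\int_{\omega^\perp}|\hat f|^2\,d\xi\,d\omega=\int_{\R^d}|\hat f(\xi)|^2\,\mathrm{vol}_{d-2}(U\cap\xi^\perp)\,\frac{d\xi}{|\xi|}.
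\]
Choose $v\in U$. Since $U$ contains a spherical cap about $v$, the volume is bounded below on a thin belt about $v^\perp$.

(ii) By Plancherel's theorem, $\mathcal D(f)^2=\int|\hat f|^2\Delta\,d\xi$, where
\[
\Delta(\xi)=\int_I\int_0^{a_0}\big|\hat\psi(a\xi_1,\sqrt a(\xi_2+s\xi_1))\big|^2a^{-1/2}\,da\,ds=\frac1{|\xi_1|}\int_{\Omega(\xi)}\frac{|\hat\psi(\omega)|^2}{|\omega_1|}\,d\omega .
\]
Here $\Omega(\xi)$ is the image of $(0,a_0)\times I$ under $(a,s)\mapsto(a\xi_1,\sqrt a(\xi_2+s\xi_1))$. Let $I'$ be a nonempty open interval with compact closure in $I$, and let $\Gamma=\{\xi:\xi_1\neq0,\ -\xi_2/\xi_1\in I'\}$. If $\xi\in\Gamma$ is large enough, then $\Omega(\xi)$ contains any prescribed compact subset of the half-plane $\{\omega_1\xi_1>0\}$. Since $\psi\neq0$, we obtain $\Delta(\xi)\geq c/|\xi|$ on at least one half of $\Gamma^R$, for some $R$. This suffices, because $|\hat f|$ is even. \qed

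\subsubsection{Proof of Lemma \ref{lem:sampling}}

The function $p\mapsto\la f,\Psi((\cdot-p)/a)\ra$ has its spectrum in a ball of radius $C_\Psi/a$. By the Plancherel--P\'olya inequality, the inner sum is at most $C_\Psi\int|\hat f(\xi)|^2\,a\,|\hat\Psi(a\xi)|^2\,d\xi$. Since $\supp\hat\Psi$ is a compact subset of $\Lambda$, we have $\sum_{a\in2^\Z}a|\hat\Psi(a\xi)|^2\leq C_\Psi\chi_\Lambda(\xi)/|\xi|$. \qed

\subsubsection{Proof of Lemma \ref{lem:cutoff}}

We first note that, for all $R',\eps'>0$, there is $C$ with
\begin{equation}\label{eq:ehrling}
\sup_{|\xi|\leq R'}|\hat f(\xi)|\leq\eps'\|f\|_1+C\|f\|_{\Gamma^R}.
\end{equation}
Otherwise there are $f_k$ with $\|f_k\|_1=1$ and $\|f_k\|_{\Gamma^R}\to0$ for which the supremum is at least $\eps'$. The functions $\hat f_k$ are entire and locally uniformly bounded. By Montel's theorem, a subsequence converges to a nonzero entire function which vanishes on the open set $\Gamma^R$. This is impossible.

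Let $R'\geq\max(R,1)$. Split $|\hat f|=g_1+g_2+g_3$ into its restrictions to $\Gamma^{R'}$, to $\{|\xi|\leq R'\}$, and to the remaining set. The Fourier transform of $\zeta(\cdot-q)f$ is bounded by $\sum_i|\hat\zeta|*g_i$. We need to estimate these three terms in $L^2(\Lambda,|\xi|^{-1}d\xi)$ and at $\xi=0$. The weight is locally integrable, since $d\geq2$.

Convolution with $|\hat\zeta|$ maps $L^2(\la\xi\ra^{-1}d\xi)$ boundedly to itself and to the continuous functions on the closed unit ball. So the first term contributes at most $C\|f\|_{\Gamma^R}$. The second term contributes at most $C_{R'}\sup_{|\xi|\leq R'}|\hat f|$. For $\xi\in\overline\Lambda$ and $\tilde\xi\notin\Gamma$ we have $|\xi-\tilde\xi|\geq c(|\xi|+|\tilde\xi|)$. Hence the third term is at most $C(R')^{-1}\la\xi\ra^{-d}\|f\|_1$ on $\overline\Lambda$, with $C$ independent of $R'$. We choose $R'$ large and then apply \eqref{eq:ehrling} with a small $\eps'$. \qed

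\subsection{Lemma from Section \ref{sec:stab}}\label{sec:proofs4}

\subsubsection{Proof of Lemma \ref{lem:carleson}}

We have $|\la\varphi,b_Q\ra|\lesssim|Q|^{1/2}\inf_QM\varphi$, where $M$ is the Hardy--Littlewood maximal operator. It therefore suffices to prove the Carleson condition
\begin{equation}\label{eq:carleson}
\sum_{Q\subset P}\beta(h^Q)^2|Q|\lesssim|P|\qquad\text{for all dyadic cubes }P .
\end{equation}
Indeed, apply \eqref{eq:carleson} to the maximal dyadic cubes in $\{(M\varphi)^2>s\}$ and integrate over $s>0$. This bounds the sum in the lemma by a multiple of $\|M\varphi\|_2^2\lesssim\|\varphi\|_2^2$.

Write $h-h(z_P)=h_1+h_2$, where $h_1$ is the product of $h-h(z_P)$ with a standard cutoff which equals $1$ on $3P$ and is supported in $5P$. Then $\|\nabla h_1\|_2^2\lesssim|P|$. Since $\beta$ is a seminorm, we can treat $h_1$ and $h_2$ separately.

For $Q\subset P$, the function $h_2^Q$ vanishes on $\{|z|<\ell_P/\ell_Q\}$ and satisfies $|h_2^Q(z)|\lesssim|z|$. So $\beta(h_2^Q)^2\lesssim(\ell_Q/\ell_P)^3$, which gives \eqref{eq:carleson} for $h_2$.

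Let $\pi_\ell$ be the Fourier multiplier with symbol $\sigma(\ell\xi')$, where $\sigma\in C_c^\infty(\R^n)$ is real, even, and equal to $1$ near $0$. For $z_0\in Q$ and $\ell=\ell_Q$, we compare $h_1$ with the first-order Taylor polynomial of $\pi_\ell h_1$ at $z_0$. This gives
\[
\beta(h_1^Q)^2\lesssim\ell^{-2}\int\big|h_1(z_0+\ell z)-\pi_\ell h_1(z_0)-\ell z\cdot\nabla\pi_\ell h_1(z_0)\big|^2\la z\ra^{-N}dz .
\]
As a function of $z_0$, the expression inside the absolute value is obtained from $h_1$ by a Fourier multiplier bounded by $C\la z\ra^2\min(|\ell\xi'|^2,1)$. We integrate over $z_0\in Q$, sum over $Q$, and use Plancherel's theorem. Since $N-4>n$, we obtain
\[
\sum_Q\beta(h_1^Q)^2|Q|\lesssim\int|\hat h_1(\xi')|^2\sum_{\ell\in2^\Z}\ell^{-2}\min(|\ell\xi'|^4,1)\,d\xi'\lesssim\|\nabla h_1\|_2^2\lesssim|P| .
\]
This proves \eqref{eq:carleson}. \qed

\begin{thebibliography}{99}

\bibitem{AAS} G.~S. Alberti, \'A. Arroyo, and M. Santacesaria. Inverse problems on low-dimensional manifolds. \emph{Nonlinearity} 36 (2023).

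\bibitem{AV} G. Alessandrini and S. Vessella. Lipschitz stability for the inverse conductivity problem. \emph{Adv. Appl. Math.} 35 (2005).

\bibitem{BQ} J. Boman and E.~T. Quinto. Support theorems for real-analytic Radon transforms. \emph{Duke Math. J.} 55 (1987).

\bibitem{LtI} T.~A. Bubba, G. Kutyniok, M. Lassas, M. M\"arz, W. Samek, S. Siltanen, and V. Srinivasan. Learning the invisible: a hybrid deep learning-shearlet framework for limited angle computed tomography. \emph{Inverse Problems} 35 (2019). arXiv:1811.04602.

\bibitem{Daubechies} I. Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem{DS} G. David and S. Semmes. \emph{Analysis of and on Uniformly Rectifiable Sets}. American Mathematical Society, 1993.

\bibitem{Davison} M.~E. Davison. The ill-conditioned nature of the limited angle tomography problem. \emph{SIAM J. Appl. Math.} 43 (1983).

\bibitem{DR} M. Di Cristo and L. Rondi. Examples of exponential instability for inverse inclusion and scattering problems. \emph{Inverse Problems} 19 (2003).

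\bibitem{Dorronsoro} J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985).

\bibitem{Frikel} J. Frikel. Sparse regularization in limited angle tomography. \emph{Appl. Comput. Harmon. Anal.} 34 (2013). arXiv:1109.0385.

\bibitem{GM} R.~J. Gardner and P. McMullen. On Hammer's X-ray problem. \emph{J. London Math. Soc.} (2) 21 (1980).

\bibitem{Grohs} P. Grohs. Continuous shearlet frames and resolution of the wavefront set. \emph{Monatsh. Math.} 164 (2011).

\bibitem{GL} K. Guo and D. Labate. Characterization and analysis of edges using the continuous shearlet transform. \emph{SIAM J. Imaging Sci.} 2 (2009).

\bibitem{HP} A. Henrot and M. Pierre. \emph{Shape Variation and Optimization}. European Mathematical Society, 2018.

\bibitem{Hormander} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer, 1990.

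\bibitem{KRS} H. Koch, A. R\"uland, and M. Salo. On instability mechanisms for inverse problems. \emph{Ars Inveniendi Analytica} (2021).

\bibitem{KL} G. Kutyniok and D. Labate. Resolution of the wavefront set using continuous shearlets. \emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{KP} G. Kutyniok and P. Petersen. Classification of edges using compactly supported shearlets. \emph{Appl. Comput. Harmon. Anal.} 42 (2017). arXiv:1411.5657.

\bibitem{Lebovici} V. Lebovici. Reconstruction of piecewise constant functions from X-ray data. arXiv:1901.01909 (2019).

\bibitem{MC} Y. Meyer and R. Coifman. \emph{Wavelets: Calder\'on--Zygmund and Multilinear Operators}. Cambridge University Press, 1997.

\bibitem{Quinto} E.~T. Quinto. Singularities of the X-ray transform and limited data tomography in $\R^2$ and $\R^3$. \emph{SIAM J. Math. Anal.} 24 (1993).

\bibitem{Strichartz} R.~S. Strichartz. Radon inversion---variations on a theme. \emph{Amer. Math. Monthly} 89 (1982).

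\bibitem{WZ} Y. Wang and Y. Zhong. Robustness of data-driven approaches in limited angle tomography. arXiv:2403.11350 (2024).

\end{thebibliography}

\end{document}
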